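# Bang-bang Representations of Embeddable Markov Matrices: Uniform Bounds and Fixpoints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the *bang-bang problem* for time-inhomogeneous Markov chains on $n$ states. It asks whether each transition matrix of such a chain is a product of Poisson matrices, and how many factors are needed. Robert recently proved that seven factors suffice for $n=3$. We prove that, for every $n$, a number of factors *depending only on $n$* suffices, however small the determinant is. The proof rests on a contraction operator that deletes transitions from a run and transfers their weights to other transitions. As a consequence, the embeddable matrices form a semialgebraic set, which a terminating fixpoint iteration computes. The embedding problem is therefore decidable, in polynomial time for each fixed $n$.

## 1 Introduction

Continuous-time Markov chains whose rates vary with time are used in fields such as phylogenetics, where a process is observed only at a few instants [1]. The *embedding problem* for these chains, which goes back to Goodman [6], asks which stochastic matrices arise as their transition matrices.

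This is a reachability problem for a control system whose controls are the rates [4, 8]. An extreme control allows a single transition $i\to j$ and produces a *Poisson matrix*. Johansen [8] showed that matrices in the interior of the embeddable set are finite products of Poisson matrices. The *bang-bang problem* concerns the whole set and the number of factors.

For three states, Johansen and Ramsey [9] showed that $6\lceil\log_2(1/\det P)\rceil$ factors suffice. Frydman [3] found a matrix that needs seven, and in 2026 Robert [12] proved that seven always suffice. Kulp, Ochanine, Richard, Robert and Whitman [10] obtained uniform bounds for the analogous problem on planar polygons. For matrices of size $n\ge4$, we know of no published bound.

Our starting point is the *contraction operator* of Brihaye, Doyen, Geeraerts, Ouaknine, Raskin and Worrell [2] for hybrid automata with non-negative rates. They cut a run into portions on which its effect is additive. In each portion, they delete transitions and add the deleted delays to other occurrences of the same locations. Two difficulties arise in our setting. Matrix products are additive only in special situations. Moreover, there is no time bound, since the natural duration $\log(1/\det P)$ is arbitrary.

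Our contribution has three parts. *First*, we define a contraction operator for matrix products, which is exact when no path crosses a given cut twice (Section 3). *Second*, we use it to prove a bound on the number of factors that depends only on $n$ (Section 4). For this, we show that a run that cannot be shortened has cuts on which contraction is almost exact, and that the remaining error can be repaired. *Third*, we derive a terminating fixpoint computation (Section 5). Two technical proofs are in the appendix.

## 2 Definitions

We write $E_{ij}$ for the matrix units, $\mathbf 1$ for the all-ones column, and $\|\cdot\|$ for the largest absolute row sum. A matrix is *positive* if all its entries are.

**Embeddable matrices.** A matrix is *embeddable* if it equals $P(0,1)$ for a continuous family of row-stochastic matrices $P(s,t)$, $0\le s\le t\le1$, with $P(s,s)=I$ and $P(s,u)=P(s,t)P(t,u)$. A *Poisson matrix* is a matrix $I+s(E_{ij}-E_{ii})$ with $i\ne j$ and $0\le s<1$. Finite products of Poisson matrices are embeddable. Conversely, every embeddable matrix has positive determinant and is a limit of such products [6, 7].

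**Problem 1 (Uniform bang-bang problem).** Is there, for every $n$, an integer $N(n)$ such that every embeddable $n\times n$ matrix is a product of $N(n)$ Poisson matrices?

**Steps and runs.** A *step* is a non-negative $n\times n$ matrix with at most one non-zero entry off the diagonal. The invertible stochastic steps are exactly the Poisson matrices. A *run* is a sequence of steps $T_t$, and we put $P(\sigma,\tau)=T_{\sigma+1}\cdots T_\tau$. Let $S_m$ be the set of products of $m$ steps, and let $S^n=\bigcup_mS_m$.

We view a run as a graph with *nodes* $(i,t)$. It has an *edge* of weight $(T_t)_{ih}$ from $(i,t-1)$ to $(h,t)$ whenever this entry is non-zero. The weight of a path is the product of its edge weights, so the entries of $P(\sigma,\tau)$ are sums of path weights. Giving the edges other non-negative weights produces another run.

**Lemma 1.**

(a) *Members of $S_m$ have non-negative determinant. The set $S_m$ is invariant under transposition, conjugation by permutation matrices, and multiplication by non-negative diagonal matrices.*

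(b) *The set $S_m$ is closed. Each member is a non-negative diagonal matrix times $m$ stochastic steps.*

(c) *If $P\in S_m$ is singular and $\Pi$ is a permutation matrix, then $P\Pi\in S_{m+3n}$.*

*Proof.* Part (a) is immediate.

For (b), take invertible steps and put $v_t=T_{t+1}\cdots T_m\mathbf 1$. The steps $\operatorname{diag}(v_{t-1})^{-1}T_t\operatorname{diag}(v_t)$ are stochastic, and $T_1\cdots T_m$ is $\operatorname{diag}(v_0)$ times their product. We call this *normalising* the run. Invertible steps are dense and stochastic steps form a compact set, so every matrix in the closure of $S_m$ has this form.

For (c), some factor in (b) has a zero column $i$. Thus $P=P_1ZP_2$ with $Z=I-E_{ii}$, and $P\Pi=P_1(Z\Pi)(\Pi^{-1}P_2\Pi)$. One step can move a column into an empty column. With one column empty, a transposition takes at most three such moves, so $Z\Pi\in S_{3n}$. $\square$

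**The induction.** We prove two statements together, by induction on $n$.

- $(B_n)$: $S^n=S_{N(n)}$ for some $N(n)$.
- $(Q_n)$: There is $K(n)$ such that, for all positive $P_1,\dots,P_{K(n)}\in S^n$, some product $P_a\cdots P_b$ has a neighbourhood in which every real matrix of non-negative determinant belongs to $S^n$.

Both are trivial for $n=1$. In Sections 3 and 4 we fix $n\ge2$ and assume them in all smaller dimensions.

As an illustration, let $x_{ij}(a)=I+aE_{ij}$. The non-zero off-diagonal entries of $x_{12}(a_1)x_{23}(b_1)\cdots x_{12}(a_k)x_{23}(b_k)$ are $\sum a_s$, $\sum b_t$ and $\sum_{s\le t}a_sb_t$. They are affine in the $a_s$, so all but two of the steps $x_{12}$ can be deleted if the remaining two are reweighted. If steps $x_{31}$ are interleaved, a path can use many steps $x_{12}$, and this argument fails.

## 3 Contracting runs

**Contraction operator.** The next lemma is the counterpart of the transfer of delays in [2]. We call its application *contracting $F$*.

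**Lemma 2.** *Let $F$ be a set of edges of a finite run. Their weights can be multiplied by factors in $[0,|F|]$, at most $n^2+1$ of them non-zero, without changing the contribution to the product of the paths that use at most one edge of $F$.*

*Proof.* With factors $z_f$, this contribution has the form $M_0+\sum_fz_fM_f$. Apply Carathéodory's theorem to the average of the $M_f$. $\square$

**Cuts.** A *cut* assigns to each time $t$ a non-empty proper subset $J(t)$ of $\{1,\dots,n\}$, seen as a set of nodes. An edge *enters* $J$ if only its head is in $J$, and *leaves* $J$ if only its tail is. The cut *splits* the run if no edge enters or leaves it.

Suppose that $J$ splits the run and that $\max_t|J(t)|=q$. Label each $J(t)$ injectively by $1,\dots,q$, so that the elements of $J(t-1)\cap J(t)$ keep their labels. Restricting the steps to $J$ and padding with zeros gives a run of $q\times q$ matrices, the *inner run*. The constants $C_0,C_1,C_2$ below depend only on $n$.

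**Lemma 3.** *Let $J$ split a run on $[\sigma,\tau]$, and let $p$ and $q$ be the least and largest values of $|J(t)|$. If $|J(\sigma)|=p$ and $|J(\tau)|\in\{p,q\}$, then the product is in $S_{C_0}$.*

*This remains true after inserting, at a time $t$, a real matrix $I+Z$ with $Z$ supported on $J(t)\times J(t)$, provided that the product of the inner run stays in $S^q$.*

*Proof.* The product is a direct sum $Y\oplus Y'(\sigma,\tau)$, whose blocks come from $J$ and its complement. If $J$ is constant, apply $(B_q)$ and $(B_{n-q})$.

Otherwise, some step has a zero on its diagonal, so the product is singular. Choose a time $s$ with $|J(s)|=q$, taking $s=\tau$ if possible. Up to zero padding and permutations, the product is
$$\bigl(I_p\oplus Y'(\sigma,s)\bigr)\,\bigl(Y\oplus I_{n-q}\bigr)\,\bigl(I_p\oplus Y'(s,\tau)\bigr),$$
where the last factor is omitted if $s=\tau$. By $(B_{n-p})$ and $(B_q)$, each factor has bounded length. Move the permutations to the right by conjugation, and remove them by Lemma 1(c). $\square$

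**Lemma 4.** *If a run has a cut with at most $n^2+1$ entering edges, then its product is in $S_{C_1}$.*

*Proof.* It suffices to treat portions with no entering edge. There, a path leaves the cut at most once, so contracting the leaving edges preserves the product. It thus suffices to treat split runs.

We use induction on $q-p$, with the notation of Lemma 3. Consider the first and last times at which $|J|\in\{p,q\}$. Lemma 3 applies between them, after replacing $J$ by its complement if necessary. At the earlier and later times, $|J|$ has a smaller range. $\square$

**Perturbing runs.** We need two tools for repairing errors. Both are proved in the appendix. Let $U$ be the matrix with all entries $1/n$, and let $G_\theta=(1-\theta)I+\theta U$. The first tool says that a final factor $G_\theta$ absorbs small perturbations of either sign.

**Lemma 5.** *There is $c>0$, depending only on $n$, with the following property. Let $T_1,\dots,T_m$ be steps without zero rows, and let $\kappa_t$ be the ratio of the largest to the smallest entry of $T_{t+1}\cdots T_m\mathbf 1$. Let $H_0,\dots,H_m$ be real matrices, of which $p$ differ from $I$. If $0<\theta\le c$ and $\sum_t\kappa_t\|H_t-I\|\le c\theta$, then*
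$$H_0T_1H_1\cdots T_mH_mG_\theta\in S_{m+(p+1)n^2}.$$

A run of stochastic steps is *stable* if it is a concatenation of $12n^2+1$ runs whose products all have the same rank as the whole product.

**Lemma 6.** *Let $T_1,\dots,T_m$ be stable, with product $W$. There are an integer $b=b(n,m)$ and $\eta_0>0$ such that, for $0<\eta\le\eta_0$, every matrix of non-negative determinant within $\eta^b$ of $W$ equals $H_0T_1'H_1\cdots T_m'H_m$. Here the $T'_t$ are stochastic steps, $\|T'_t-T_t\|\le\eta$ and $\|H_t-I\|\le\eta$.*

## 4 Embeddable matrices have bounded length

**Theorem 1.** *Statements $(B_n)$ and $(Q_n)$ hold for all $n$. In particular, every embeddable $n\times n$ matrix is a product of $N(n)$ Poisson matrices.*

We derive the theorem from the following proposition.

**Proposition 1.** *For each $\ell$ there is $K$ such that, for all positive $P_1,\dots,P_K\in S_\ell$, some product $P_a\cdots P_b$ has a neighbourhood in which every matrix of non-negative determinant is a product of fewer than $\ell(b-a+1)$ steps.*

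*Proof of Theorem 1.* Take a shortest run with a given invertible product, and let $\ell=C_1+1$. Suppose that the product of $\ell$ consecutive steps has a zero entry $(i,h)$. Since all diagonal entries are positive, the nodes that are not reachable from $i$ form a cut of this portion. No edge enters it, so Lemma 4 shortens the run, which is impossible.

All these products are therefore positive, and Proposition 1 shows that the run has fewer than $K\ell$ steps. Density and Lemma 1(b) give $(B_n)$. Proposition 1 with $\ell=N(n)$ then gives $(Q_n)$.

Finally, an embeddable matrix lies in the closed set $S_{N(n)}$. It is stochastic and invertible, so Lemma 1(b) writes it as a product of $N(n)$ Poisson matrices. $\square$

The rest of this section proves Proposition 1 by contradiction. We extract an infinite run, find cuts in it, and contract along them. We then correct the error, first on the dominant part of the product and then exactly.

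### An infinite run

Suppose that the proposition fails for $\ell$. We work in a non-principal ultrapower ${}^*\mathbb R$ over $\mathbb N$. It is countably saturated, and the preceding lemmas hold in it by transfer. There is a counterexample $P_1,\dots,P_K$ with $K$ infinite. It remains a counterexample if we reverse and transpose it, or if we normalise it as in Lemma 1.

Choose an origin in $\{1,\dots,K\}$ according to the uniform Loeb measure [11], which is shift-invariant. Almost surely, we see a bi-infinite sequence around the origin. **From now on, all times and lengths are ordinary integers.** Each $P_a$ occupies $\ell$ time units. A *window* is an interval with distinct endpoints in $\ell\mathbb Z$, and we identify it with its product. Shifts, and the numbers $j$ and $L$ below, are multiples of $\ell$.

For a positive matrix, put
$$\chi(P)=\min_{i,i',h,h'}\frac{P_{ih}P_{i'h'}}{P_{ih'}P_{i'h}}.$$
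This number is invariant under transposition and diagonal scaling. Also, $\chi(APB)\ge\chi(P)$ if $A,B\ge0$ and $APB$ is positive. If $P$ is stochastic, then $P_{ih}\ge\chi(P)P_{i'h}$.

Let $\mu_k(P)$ be the norm of the matrix of $k\times k$ minors of $P$, with $\mu_{n+1}=0$. It is submultiplicative, and at most $1$ on stochastic matrices.

**Lemma 7.** *We may assume that each $P_a$ is given as a run of $\ell$ stochastic steps, and that the following holds with probability at least $1/4$. There are real numbers $c(k,W)>0$ and infinitely many $j$, for each of which infinitely many $L>0$ satisfy:*

(i) *$\chi([L-j,L+j])\ge\chi([-j,j])$;*

(ii) *for all $k$ and all windows $W$, at least $c(k,W)L$ shifts $t$ with $|t|\le L/2$ have $\mu_k(W+t)\le\mu_k(W)$.*

*Proof.* By shift invariance, the probabilities of (i) for $L$ and for $-L$ sum to at least $1$. After reversing and transposing if necessary, infinitely many $j$ therefore have infinitely many $L>0$ for which (i) has probability at least $1/2$. Now normalise the sequence and apply Lemma 1(b).

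Partition the origins into groups of $\lfloor L/2\ell\rfloor+1$ consecutive ones. For given $k$ and $W$, fewer than $c(k,W)L$ origins in each group violate (ii). Choosing $\sum_{k,W}2\ell\,c(k,W)\le1/4$ gives (ii) probability at least $3/4$. Apply the inequality $\Pr(\limsup)\ge\limsup\Pr$, first in $L$ and then in $j$. $\square$

We also use Birkhoff's ergodic theorem, mostly in the following form, which we call *recurrence*. Consider a property of a window within the run that does not refer to the origin. Almost surely, if it holds for $W$, then it holds for a set of forward shifts of $W$ of positive density. We use only countably many properties. Each is built from inequalities by countable operations, and so is measurable. Fix an origin satisfying Lemma 7 and these almost sure statements.

Lemma 7(i) implies:
$$\text{for each window }W,\text{ there are arbitrarily late windows }W'\text{ with }\chi(W')\ge\chi(W).\tag{1}$$

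Every $\chi(W)$ is infinitesimal. Otherwise, (1) gives infinitely many disjoint windows with $\chi\ge c'$ for a real $c'>0$. Left multiplication by each contracts the oscillation of a column by a factor $1-c'$. After scaling their columns, long windows thus come within any real distance of $U$. But $U=UG_\theta^{-1}$ is the product of a stable run. By Lemmas 5 and 6, all matrices of non-negative determinant in a real neighbourhood of $U$ have bounded length. This contradicts the choice of the counterexample.

### Orders of magnitude

Let
$$\mathcal O=\{x\in{}^*\mathbb R:\ |x|^N\chi(W)\le1\text{ for all }N\in\mathbb N\text{ and all windows }W\}.$$
This is a convex subring. Its maximal ideal $\mathfrak m$ consists of the $x$ with $|x|^N\le\chi(W)$ for some $N$ and $W$. The other elements of $\mathcal O$ are *units*.

For $y\ge0$, we write $x\lesssim y$ if $|x|\le Cy$, and $x\gtrsim y$ if $x\ge y/C$, for some positive unit $C$. We write $x\approx y$ if both hold. For matrices, these relations are read entrywise. By saturation, every countable subset of $\mathcal O$ is bounded by a unit.

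A maximal subfield $\Bbbk$ of $\mathcal O$ is real closed and maps isomorphically onto $\mathcal O/\mathfrak m$. We regard *residues* as elements of $\Bbbk$. By quantifier elimination [14], first-order facts about the ordered field $\mathbb R$ hold in $\Bbbk$, and facts with parameters in $\Bbbk$ pass to ${}^*\mathbb R$.

There are two cases, which we treat together wherever possible.

- **Case A:** for some $N$ and $W_0$, all windows satisfy $\chi(W)^N\le\chi(W_0)$. Let $v(x)$ be the standard part of $\log|x|/\log\chi(W_0)$, rescaled so that $\inf_Wv(\chi(W))=1$. Then $\mathcal O=\{v\ge0\}$ and $\mathfrak m=\{v>0\}$, and $v$ does not depend on the origin.
- **Case B:** otherwise. Then, for all $x\in\mathfrak m$ and $N\in\mathbb N$, some window satisfies $|x|\le\chi(W)^N$.

### Clusters

The following construction resembles the decomposition–separation theorem for inhomogeneous chains [13]. A *unit path* is a path whose weight is a unit.

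The *future* of a node is the sequence of sets that it reaches by unit paths, where sequences that eventually agree are identified. Two such sequences that agree once agree forever, so there are at most $2^n$ futures. The *past* is defined symmetrically. A *layer* is a class of nodes with the same past and future. Along a unit path, futures shrink and pasts grow. We can thus number the layers $1,\dots,s$ so that the number never decreases along a unit path.

A *cluster* is a layer containing a bi-infinite unit path. Let $J_c(t)$ be the set of nodes of cluster $c$ at time $t$. Nodes outside all clusters are *hidden*. An *excursion* is a path that leaves a cluster and returns to it. Its weight lies in $\mathfrak m$.

For a layer $c$, let $Y_c(\sigma,\tau)$ be the residue of $P(\sigma,\tau)$ restricted to $c$. Let $r_c$ be its least rank over all windows, and put $r=\sum_cr_c$. By König's lemma, $r_c=0$ unless $c$ is a cluster.

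Each node of a cluster reaches its bi-infinite path and is reached from it, by unit paths inside the cluster. The nodes of $J_c(\sigma)$ share their future, so $Y_c(\sigma,\tau)$ is positive for large $\tau$.

Each $J_c$ is a cut. Indeed, if $J_c(t)$ contained all nodes for one $t$, it would do so infinitely often by recurrence. Some $\chi(W)$ would then be a unit.

**Lemma 8.** *There are numbers $\delta(c,c')\in(0,1]$, indexed by pairs of clusters, such that:*

(a) *$\delta(c,c)=1$ and $\delta(c,c')\delta(c',c'')\le\delta(c,c'')$;*

(b) *every path from $c$ to $c'$ has weight $\lesssim\delta(c,c')$;*

(c) *for every $x\in\mathfrak m$, there are arbitrarily late paths from $c$ to $c'$ of weight at least $x\,\delta(c,c')$.*

*Proof.* The inequality $P_{ih}\ge\chi(P)P_{i'h}$ shows that each window $W$ contains a path from $c$ to $c'$ of weight $\gtrsim\chi(W)$. In Case B, take $\delta=1$ and use (1).

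In Case A, let $d(c,c')$ be the infimum of $v$ over the paths from $c$ to $c'$. It is finite. Put $\delta=\zeta^d$, where $\zeta>0$ and $v(\zeta)=1$. Then (b) is immediate, and (c) follows by recurrence. Joining nearly optimal paths inside $c'$ gives (a). $\square$

In the arguments of $\delta$, a node stands for its cluster. The pair $(c,c')$ is *strong* if some path from $c$ to $c'$ has weight $\approx\delta(c,c')$. A window is *complete* if:

- each $Y_c$ has rank $r_c$, and is positive when $c$ is a cluster;
- each $|J_c|$ attains its least and largest values over $\mathbb Z$;
- each strong pair has a witnessing path in the window.

By recurrence, there are arbitrarily late complete windows. Joining paths then gives:
$$(c,c'),(c',c'')\text{ strong and }\delta(c,c')\delta(c',c'')\approx\delta(c,c'')\ \Longrightarrow\ (c,c'')\text{ strong}.\tag{2}$$

**Lemma 9.** *The residue of every window has rank at least $r$. For each $\sigma$, there are $\tau$ and a window $W$ such that $\mu_{r+1}(P(\sigma,\tau))$ and the total weight of the entirely hidden paths from time $\sigma$ to time $\tau$ both lie in $\mathfrak m\,\chi(W)$. In Case A, $v(\mu_{r+1}(P(0,\tau)))$ grows at least linearly in $\tau$.*

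*Proof.* Residues are block triangular with respect to the layers, which gives the first claim.

Take $s$ consecutive complete windows and a unit path across them. Let $c$ be the least index such that the path is in a layer numbered at most $c$ at the end of the $c$-th window. Then it stays in layer $c$ throughout that window. The contribution of the paths with a given $c$ factors through $Y_c$. Hence the residue has rank at most $r$, and every unit path meets a cluster. In particular, clusters exist.

Both quantities therefore lie in $\mathfrak m$, which suffices in Case B. In Case A, their positive valuations recur with positive density. Both can be measured by submultiplicative norms bounded by $1$, so their valuations grow linearly. $\square$

**Choice of scale.** Let $\nu$ be a sufficiently large integer, depending only on $n$. We choose $j$ from Lemma 7, put $\varepsilon=\chi([-j,j])$, and choose a complete window $[0,\sigma_0]$, so that
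$$\mu_{r+1}(P(0,\sigma_0))\le\varepsilon^\nu,\qquad\mu_{r+1}(P(s_L,L-j))\le\varepsilon^{\gamma L}\tag{3}$$
for all large $L$ from Lemma 7. The choices, and the parameters $s_L$ and $\gamma$, are as follows.

- In Case A, put $s_L=0$ and take $j$ with $v(\varepsilon)$ finite. Lemma 9 supplies $\sigma_0$ and a real $\gamma>0$.
- In Case B, put $s_L=-L$ and $\gamma=3\nu$. First choose $\sigma_0$ with $x=\mu_{r+1}(P(0,\sigma_0))\in\mathfrak m$. By Lemma 7(ii), the second quantity in (3) is at most $x^{c'L}$, for a real $c'>0$ independent of $j$. Then take $j$ large.

### Contracting an initial portion

If we contract the edges entering a cluster within $n^2+2$ consecutive windows, one of these windows loses all such edges. We say that it is *cleared*. The windows may be as long as we like, so clearings can be nested. We make three kinds of changes, in successive disjoint intervals between $\sigma_0$ and some later time $\sigma_1$.

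**A stable portion.** Clear the edges entering all clusters, on $12n^2+1$ complete windows followed by an interval as in Lemma 9. On the complete windows, replace the weights inside clusters by their residues, and delete all other edges. Each of these windows now has rank $r$, and so does their product.

This product equals $D_0\widehat W$, where $D_0$ is diagonal and $\widehat W$ is the product of a stable run over $\Bbbk$, of length $w$ say. To see this, apply Lemma 1(b) to the windows from right to left, passing each diagonal factor to the next window. When a diagonal factor has zeros, prepend stochastic steps that overwrite the corresponding rows with a row whose factor is non-zero. This keeps all ranks equal to $r$.

**A free portion for each cluster $c$.** Clear the edges entering $c$ on a long window, ending at a time $\tau_c'$. Make no further change in its last three complete subwindows. Before these, clear the edges leaving $c$ in the same way. This second contraction is exact, and gives a long portion split by $J_c$.

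Let $p$ and $q$ be the extreme values of $|J_c|$. In the split portion, choose two times with $|J_c|=p$. Between them, choose $K(q)+1$ times with $|J_c|=q$, separated by complete windows. The $K(q)$ resulting factors of the inner run have positive residues.

Apply $(Q_q)$ over $\Bbbk$, where it is a first-order statement by $(B_q)$. Some product of these factors, ending at a time $\tau_c$, stays in $S^q$ when multiplied on the right by any $I+Z$ with entries of $Z$ in $\mathfrak m$. By Lemma 3, *we may insert any such $I+Z$ on $J_c(\tau_c)$, and the portion between the two chosen times of size $p$ still lies in $S_{C_0}$.*

**A short portion.** Put $C_2=2n^2(n^2+1)$. Contract the edges entering one cluster on a window of length greater than
$$C_1+nC_0+C_2+w+(w+4)n^2.\tag{4}$$
By Lemma 4, the new product of this window lies in $S_{C_1}$. This saving will pay for all the steps that we add.

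Let $P'$ denote products in the modified run. Each new weight is $\lesssim$ the old one, and the matrices $Y_c$ of clusters are unchanged.

**Coordinates.** Choose a set $R$ of nodes at time $0$, containing $r_c$ nodes of each cluster $c$ whose rows are independent in every $Y_c(0,\sigma)$. Let $a(\tau)$ be the $r\times n$ matrix formed by the rows $R$ of $P'(0,\tau)$.

By the Cauchy–Binet formula, there is a set $R(\tau)$ containing $r_c$ nodes of each $J_c(\tau)$ with two properties. They index independent columns in the rows $R$ of $Y_c(0,\tau)$, and independent rows in every $Y_c(\tau,\sigma)$. Let $A(\tau)$ consist of the columns $R(\tau)$ of $a(\tau)$. We identify each $R(\tau)$ with $R$, respecting clusters.

Let $\mathcal B$ be the set of $r\times r$ matrices with $M_{kl}\lesssim\delta(k,l)$ for all $k,l$, and $M_{kl}\in\mathfrak m\,\delta(k,l)$ when $(k,l)$ is not strong. It is a ring by (2). The matrix $A(\tau)$ belongs to $\mathcal B$, and its determinant is a unit because its residue is block triangular. By the Cayley–Hamilton theorem, it is invertible in $\mathcal B$. The same holds for $P'(\tau,\sigma)_{R(\tau),R(\sigma)}$ when $\sigma$ is large.

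We measure errors against
$$g_k(h,\tau)=\sum_{l\in R}\delta(k,l)\,a(\tau)_{lh},$$
which depends on $k$ only through its cluster. For $\sigma_0\le\tau\le\sigma$ and $i\in J_c(\tau)$,
$$g_k(i,\tau)\approx\delta(k,c),\qquad\delta(k,c)g_c\le g_k,\qquad g_k(h,\tau)P'(\tau,\sigma)_{hh'}\le g_k(h',\sigma).\tag{5}$$
Let $\mathcal M(\tau)$ be the set of $r\times n$ matrices with $M_{kh}\lesssim g_k(h,\tau)$. Define $g^\circ$ like $g$, but from the original run. It satisfies (5) with $P$ in place of $P'$.

**Lemma 10.** *There is $\omega\in\mathfrak m$, with $\omega\ge\varepsilon$, such that for all large $e\in\ell\mathbb Z$ we have $g(\cdot,e)\approx g^\circ(\cdot,e)$, and the rows $R$ of $P(0,e)$ lie in $a(e)+\omega\mathcal M(e)$.*

*Proof.* Errors come from three kinds of paths.

A path that uses two contracted edges entering $c$ contains an excursion before time $\sigma_1$. Replacing a weight inside $c$ by its residue changes that weight by an element of $\mathfrak m$. Let $\omega$ bound these finitely many excursion weights and changes. Both kinds of paths contribute $\lesssim\delta(k,c)\,\omega\,g^\circ_c(h,e)\le\omega g^\circ_k(h,e)$ to entry $(k,h)$.

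A path through an edge deleted in the stable portion stays hidden throughout the cleared interval that follows. By Lemma 9, after enlarging $\omega$, such paths contribute $\lesssim\omega\chi(W)\max_iP(\sigma_1,e)_{ih}$ for some window $W$. By (1), this is at most $\omega P(0,e)_{kh}$ for large $e$.

The total error is thus $\lesssim\omega g^\circ$. It follows that $g-g^\circ\lesssim\omega g^\circ$. $\square$

In Case A we make one more choice. Take $L_0\in\ell\mathbb N$ with $L_0\ge C_1$ and $C_1/L_0<\gamma/4\nu$. Call a window $[tL_0,(t+1)L_0]$ *quiet* if all excursions inside it have weight $\lesssim\omega$. By the ergodic theorem, the density of quiet windows tends to $1$ as $v(\omega)\to0$. We enlarge $\omega$ within $\mathfrak m$ so that this density exceeds $1-\gamma/4\nu$.

### Controlling the rows $R$

Let $\mathcal T$ consist of the times $\tau'_c$ and all times from $\sigma_1$ on. A *move* at time $\tau$ is one of the following matrices $Y$, where $i\in J_c(\tau)$:

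- $g_c(h,\tau)E_{ih}$ for any $h$, or $-g_c(i,\tau)E_{ii}$, if $\tau\in\mathcal T$;
- $\pm g_c(h,\tau)E_{ih}$ with $h\in J_c(\tau)$, if $\tau=\tau_c$.

We apply a move by inserting $I+zY$ at time $\tau$, with $0\le z\in\mathfrak m$. By (5), $\mathcal M(\tau)Y\subseteq\mathcal M(\tau)$. The *effect* of the move at a time $e\ge\tau$ is $a(\tau)YP'(\tau,e)$. Put $|M|_e=\max_{k,h}|M_{kh}|/g_k(h,e)$.

**Lemma 11.** *Let $0<\rho\in\mathfrak m$. For all large $e\in\ell\mathbb Z$, the convex hull of the effects contains the ball $|M|_e\le\rho$.*

*Proof.* Suppose that this fails for infinitely many $e$. We construct a costate, as in the maximum principle, and show that it cannot exist.

*Step 1: the costate.* For each such $e$, separation gives an $n\times r$ matrix $\Gamma$ with $\sum|\Gamma_{hk}|g_k(h,e)=1$ and $\operatorname{tr}(M\Gamma)\ge-\rho$ for every effect $M$. Put
$$\beta(\tau)=P'(\tau,e)\Gamma,\qquad\Phi(\tau)=\beta(\tau)a(\tau),\qquad\Lambda=a(\tau)\beta(\tau).$$
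The matrix $\Lambda$ is independent of $\tau$. By (5),
$$|\beta(\tau)_{hk}|\,g_k(h,\tau)\le1,\qquad|\Lambda_{lk}|\,\delta(k,l)\le n.\tag{6}$$
In particular, $\Phi(\tau)_{ui}\,\delta(i,u)\lesssim1$ for cluster nodes $u$ and $i$. The moves give, for $i\in J_c(\tau)$,
$$g_c(h,\tau)\Phi(\tau)_{hi}\ge-\rho,\qquad g_c(i,\tau)|\Phi(\tau)_{ii}|\le\rho\qquad(\tau\in\mathcal T),\tag{7}$$
$$g_c(h,\tau)|\Phi(\tau)_{hi}|\le\rho\qquad(\tau=\tau_c,\ h\in J_c(\tau)).\tag{8}$$

Let $\lambda=\max|\Lambda_{lk}|\delta(k,l)$. We claim that $\lambda$ is a unit. Since $\Gamma=\Phi(e)_{\cdot,R(e)}A(e)^{-1}$, the normalisation of $\Gamma$ gives $g_c(h,e)|\Phi(e)_{hi}|\gtrsim1$ for some $h$, $c$ and $i\in J_c(e)$. By (7),
$$1\lesssim\sum_hg_c(h,e)\Phi(e)_{hi}=\sum_l\delta(c,l)\,(\Lambda a(e))_{li}\lesssim\lambda.$$

The countably many values of $\lambda$ have a common unit lower bound. By saturation, there are a single $\Lambda$, with $\lambda$ a unit, and matrices $\beta(\tau)$ for *all* $\tau\ge\sigma_0$ that satisfy (6)–(8), $\Lambda=a(\tau)\beta(\tau)$ and $\beta(\tau)=P'(\tau,\sigma)\beta(\sigma)$.

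*Step 2: marked pairs.* A pair of clusters $(l,k)$ is *marked* in a matrix if some entry in a row of $l$ and a column of $k$, multiplied by $\delta(k,l)$, is a unit. Write $(l,k)\sqsubseteq(l',k')$ if $(k',k)$ and $(l,l')$ are strong and
$$\delta(k',k)\,\delta(k,l)\,\delta(l,l')\approx\delta(k',l').$$
This relation is transitive by (2). It is antisymmetric because distinct clusters are not joined by unit paths in both directions. Let $\mathcal D$ be the set of pairs lying below a pair marked in $\Lambda$. It is non-empty.

If we multiply $\Lambda$ on both sides by elements of $\mathcal B$, each marked pair of the result lies in $\mathcal D$. Hence invertible elements of $\mathcal B$ preserve the maximal marked pairs.

Fix $\tau$, and take $\sigma$ large and $W$ as in Lemma 9, so that $\mu_{r+1}(P'(\tau,\sigma))\in\mathfrak m\,\chi(W)$. Taking Schur complements shows that the rows $R(\tau)$ of $P'(\tau,\sigma)$ equal $Va(\sigma)$, up to entries in $\mathfrak m\,\chi(W)$. Here $V=P'(\tau,\sigma)_{R(\tau),R(\sigma)}A(\sigma)^{-1}$ is invertible in $\mathcal B$.

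By (1), for large $\sigma'$ we have $P(\sigma,\sigma')_{hh'}\lesssim g_k(h',\sigma')/\chi(W)$. So (6) gives $\beta(\sigma)\lesssim1/\chi(W)$, and therefore
$$\Phi(\tau)_{R(\tau),R(\tau)}\equiv V\Lambda A(\tau)\pmod{\mathfrak m}.$$
Thus every maximal pair of $\mathcal D$ is marked in this submatrix, at every time.

*Step 3: positivity.* Let $(l,k)$ be maximal in $\mathcal D$, let $u\in J_c(\tau)$, and let $\tau\le\sigma\in\mathcal T$. Suppose that $P'(\tau,\sigma)_{uh}\,\delta(k,c)\approx\delta(k,l)$ for all $h\in J_l(\sigma)$. Then, for some $i\in R(\sigma)\cap J_k(\sigma)$,
$$\delta(k,c)\,\bigl(\Phi(\tau)P'(\tau,\sigma)\bigr)_{ui}=\sum_h\delta(k,c)P'(\tau,\sigma)_{uh}\Phi(\sigma)_{hi}\gtrsim1.\tag{9}$$
Indeed, one term is a unit by Step 2. By (5) and (7), every negative term is $\lesssim\rho$.

*Step 4: if $(c,k)\in\mathcal D$, then $(k,c)$ is not strong.* Otherwise, by (2), there is a maximal pair $(l,k')$ with $(k',l)$ strong. A witnessing path can be started at its last visit to $k'$, so it survives in the last part of the free portion of $k'$. Thus (9) applies to $u\in J_{k'}(\tau_{k'})$, with $\tau=\tau_{k'}$ and $\sigma=\tau'_{k'}$. No edge enters $k'$ between these times. The left side of (9) therefore involves only the entries bounded in (8), and is $\lesssim\rho$. This is a contradiction.

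*Step 5: a large entry in each relevant row.* Let $(c,k)\in\mathcal D$, $\tau\ge\sigma_1$ and $u\in J_c(\tau)$. We claim that there is a node $i\ne u$ in some $J_{c'}(\tau)$ with
$$(c',k)\text{ strong},\qquad\Phi(\tau)_{ui}\,\delta(c',k)\,\delta(k,c)\approx1.\tag{10}$$

Choose a maximal pair $(l,k')$ above $(c,k)$, and apply (9) to it with $\sigma$ large. On the columns $R(\sigma)$, the matrix $\Phi(\tau)P'(\tau,\sigma)$ equals $\Phi(\tau)_{\cdot,R(\tau)}B$, where $B=A(\tau)^{-1}A(\sigma)\in\mathcal B$. So some $i$ in a cluster $c'$ and some $i'$ in $k'$ satisfy
$$|\Phi(\tau)_{ui}|\,|B_{ii'}|\,\delta(k',k)\,\delta(k,c)\gtrsim1.$$
On the other hand,
$$|B_{ii'}|\,\delta(k',k)\delta(k,c)\lesssim\delta(c',k')\delta(k',k)\delta(k,c)\le\delta(c',k)\delta(k,c)\le\delta(c',c),$$
and $\Phi(\tau)_{ui}\,\delta(c',c)\lesssim1$. All these inequalities are therefore equalities up to units. Hence $(c',k')$ is strong, and so is $(c',k)$ by (2). Finally, (7) shows that $\Phi(\tau)_{ui}>0$ and $i\ne u$.

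*Step 6: the couplings cannot grow.* For $u\in J_c(\tau)$, let $y(u,\tau)$ be the largest value of $a(\tau)_{ku}/\delta(k,c)$ over the $k\in R$ with $(c,k)\in\mathcal D$, or $0$ if there is none. Let $y(\tau)=\max_uy(u,\tau)$. By Step 4, $y(\sigma_1)\in\mathfrak m$.

Choose $x\in\mathfrak m$ bounding $\rho$, $y(\sigma_1)$, and all non-units among the finitely many numbers
$$|\Lambda_{lk}|\,\delta(k,l)\qquad\text{and}\qquad\delta(c,c')\delta(c',c'')/\delta(c,c'').$$
We show by induction that $y(\tau)\lesssim x$ for all $\tau\ge\sigma_1$.

Suppose that this first fails at $\tau$, with $y(\tau)=a(\tau)_{ku}/\delta(k,c)$. Take $i$ and $c'$ from (10). Since $\Lambda a(\tau)=a(\tau)\Phi(\tau)$, relations (7) and (10) give $\delta(c',k)(\Lambda a(\tau))_{ki}\gtrsim y(\tau)$. For some $l\in R$, then,
$$\Bigl(|\Lambda_{kl}|\,\delta(l,k)\Bigr)\cdot\frac{a(\tau)_{li}}{\delta(l,c')}\cdot\frac{\delta(l,c')\,\delta(c',k)}{\delta(l,k)}\gtrsim y(\tau).$$
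All three factors lie in $\mathcal O$. By the choice of $x$, the first and third are units. Thus $(k,l)$ is marked and $(c',l)\sqsubseteq(k,l)$. The second factor now gives $y(i,\tau)\gtrsim y(\tau)$.

The step at time $\tau$ has at most one off-diagonal entry. So one of the distinct nodes $u$ and $i$ has only its diagonal predecessor, which lies in the same cluster. Hence $y(\tau)\lesssim y(\tau-1)\lesssim x$, which completes the induction.

Finally, take any $(c,k)\in\mathcal D$. Lemma 8(c), applied to $\sqrt x$, gives a time $\tau$ with $y(\tau)\gtrsim\sqrt x$. This contradicts $y(\tau)\lesssim x$. $\square$

### Repairing the product

Take a large $L$ from Lemma 7, and put $e=L+j$ and $X=P(s_L,e)$. We show that $X$ satisfies the conclusion of Proposition 1.

Let $D$ be the diagonal matrix with entries $1/P(0,e)_{1h}$. By Lemma 7(i), the entries of $P(\tau,e)D$ lie in $[\varepsilon,1/\varepsilon]$ for all $\tau\le L-j$. Put
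$$\theta=\varepsilon^3,\qquad M=P(0,e)\,DG_\theta^{-1}D^{-1}.$$
Then $M-P(0,e)\lesssim\varepsilon P(0,e)$. By Lemma 10, the rows $R$ of $M$ lie in $a(e)+\omega\mathcal M(e)$.

**Matching the rows $R$.** Apply Lemma 11 with $\rho=\omega^{1/8}$. By Carathéodory's theorem, a set $\mathcal Y$ of at most $C_2$ moves suffices to generate the $2rn$ points $\pm\rho\,g_k(h,e)E_{kh}$. Every $p$ with $|p|_e\le\omega^{1/2}$ is then a combination of their effects. The coefficients $z_Y(p)$ can be taken non-negative, continuous in $p$, and $\lesssim\omega^{3/8}$.

In Case A, we also contract the edges entering one cluster in every quiet window in $[\sigma_1,e]$ that contains no move of $\mathcal Y$. As in Lemma 10, this changes the product of such a window $[\sigma,\tau]$ by a matrix $\Delta$ with $\mathcal M(\sigma)\Delta\subseteq\omega\mathcal M(\tau)$.

Now insert the factors $I+z_Y(p)Y$. Expanding the product shows that its rows $R$ are $a(e)+p+\xi(p)$, where $\xi$ is continuous and $|\xi(p)|_e\lesssim\omega^{3/4}$. By transfer of Brouwer's theorem, some $p$ in the ball makes these rows equal to those of $M$. Let $P''$ denote the resulting products.

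For $\sigma_0\le\tau\le\sigma_1$, we have $P''(\tau,e)D\lesssim1/\varepsilon$. Terms without a move are $\lesssim P(\tau,e)D$, and the others are bounded by applying (5) at their last move.

Both $P''(0,e)$ and $M$ begin with the factor $P(0,\sigma_0)$. By (3), each row of this factor is a combination of its rows $R$, up to an error $\lesssim\varepsilon^\nu$. Consequently,
$$P(s_L,0)P''(0,e)D-XDG_\theta^{-1}\lesssim\varepsilon^{\nu-1}.\tag{11}$$

**Counting steps.** Write the first term of (11) as $V_1\widehat WV_2$, where $V_1\lesssim1$ and $V_2\lesssim1/\varepsilon$. Apply Lemma 3 to the free portions, and Lemma 4 to the short portion and the contracted quiet windows. This gives $V_1\in S_{m_1}$ and $V_2\in S_{m_2}$, where, by (4),
$$m_1+m_2+w+(w+4)n^2<e-s_L.\tag{12}$$
In Case A, $m_1+m_2\le\gamma L/2\nu$ for large $L$. In Case B, $m_1+m_2\le2L+j$ and $\gamma=3\nu$. In both cases,
$$\gamma L-\nu(m_1+m_2)\to\infty\qquad\text{as }L\to\infty.\tag{13}$$

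**Matching the whole matrix.** Factor each $V_i$ as in Lemma 1(b). Add $\varepsilon^\nu I$ to the diagonal factor, and replace each step $T$ by $(1-\varepsilon^\nu)T+\varepsilon^\nu I$. We obtain invertible matrices $F_i\in S_{m_i}$ with $F_i^{-1}\lesssim\varepsilon^{-\nu(m_i+1)}$.

Let $X^*$ be any matrix with $\det X^*\ge0$ and $\|(X^*-X)D\|\le\varepsilon^{\gamma L}$. Put $Z=X^*DG_\theta^{-1}$. By (11),
$$Z-F_1\widehat WF_2\lesssim\varepsilon^{\nu-1}.$$
We have $Z\lesssim1/\varepsilon$. By Lemma 9 and $D\ge I$, some $r\times r$ minor of $Z$ has absolute value $\gtrsim1$. By (3), $\mu_{r+1}(Z)\lesssim\varepsilon^{\gamma L-n}$. Removing the Schur complement of that minor gives $Z=Z_0+E$, where $Z_0$ has rank $r$ and $E\lesssim\varepsilon^{\gamma L-n}$.

The matrices $Z_0$ and $F_1\widehat WF_2$ both have rank $r$. Compare their block LU decompositions at the same minor. This loses a power of $\varepsilon$ that depends only on $n$. For $\nu$ large enough, we get $Z_0=HF_1\widehat WF_2H'$ with $H$ and $H'$ within $\varepsilon^6$ of $I$. Thus
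$$Z=HF_1(\widehat W+E')F_2H',\qquad E'\lesssim\varepsilon^{\gamma L-n-\nu(m_1+m_2+2)},$$
and $\det(\widehat W+E')\ge0$.

The stable run is defined over $\Bbbk$ and does not depend on $L$. Its constant $\eta_0$ in Lemma 6 can therefore be taken to be a unit. By (13), for large $L$ that lemma applies to $\widehat W+E'$ with $\eta=\varepsilon^{\nu+5}$.

We have now written $Z$ as a run of $m_1+m_2+w$ steps with at most $w+3$ perturbations. The ratio $\kappa$ of Lemma 5 is $\lesssim\varepsilon^{-2}$ at $H$, is $\lesssim\varepsilon^{-\nu-1}$ along the stable run, and equals $1$ at $H'$. Hence $\sum\kappa_t\|H_t-I\|\lesssim\varepsilon^4$, and this sum is less than $c\theta$.

By Lemma 5 and (12), $X^*=ZG_\theta D^{-1}$ is a product of fewer than $e-s_L$ steps. This contradicts the choice of the counterexample and proves Proposition 1. $\square$

## 5 Computing fixpoints

Let $\mathcal P$ be the set of $n\times n$ Poisson matrices. Consider the iteration
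$$\mathcal F_0=\{I\},\qquad\mathcal F_{m+1}=\{PT:\ P\in\mathcal F_m,\ T\in\mathcal P\}.$$
As in [2], a bound on the length of runs makes the iteration terminate.

**Corollary 1.** *The iteration stabilises at the set of embeddable matrices. This set is semialgebraic. A quantifier-free formula for it, and the least bound in Problem 1, can be computed from $n$. Embeddability of rational matrices is decidable, in polynomial time for each fixed $n$.*

*Proof.* By quantifier elimination [14], we can compute each $\mathcal F_m$ and test whether $\mathcal F_{m+1}=\mathcal F_m$. Once this equality holds, the sequence is constant. By Theorem 1, it holds for some $m\le N(n)$, and the limit is the embeddable set. For fixed $n$, membership amounts to evaluating the signs of a fixed finite list of integer polynomials. $\square$

Statement $(B_n)$ also covers singular matrices, which has a geometric consequence. A *pull-in move* [10] moves one of $n$ points along the segment towards another. It is multiplication by a stochastic step, so we obtain the following.

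**Corollary 2.** *In any dimension, a configuration of $n$ points that is a limit of configurations reachable by pull-in moves is itself reachable in $N(n)$ moves.*

The proof of Theorem 1 gives no explicit estimate of $N(n)$. The least bound in Problem 1 is at least $n(n-1)$, by dimension, and equals $7$ for $n=3$ [3, 12]. Its rate of growth remains open.

## References

[1] M. Baake and J. Sumner. Embedding of Markov matrices for $d\le4$. arXiv:2311.02596.

[2] T. Brihaye, L. Doyen, G. Geeraerts, J. Ouaknine, J.-F. Raskin and J. Worrell. Time-bounded reachability for hybrid automata: complexity and fixpoints. arXiv preprint, 2012.

[3] H. Frydman. On a number of Poisson matrices in Bang-Bang representations for $3\times3$ embeddable matrices. *J. Multivariate Anal.* 13, 1983.

[4] H. Frydman and B. Singer. Total positivity and the embedding problem for Markov chains. *Math. Proc. Cambridge Philos. Soc.* 86, 1979.

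[5] P. Gabriel. Unzerlegbare Darstellungen I. *Manuscripta Math.* 6, 1972.

[6] G. S. Goodman. An intrinsic time for non-stationary finite Markov chains. *Z. Wahrsch. Verw. Gebiete* 16:165–180, 1970.

[7] S. Johansen. A central limit theorem for finite semigroups and its application to the imbedding problem for finite state Markov chains. *Z. Wahrsch. Verw. Gebiete* 26:171–190, 1973.

[8] S. Johansen. The Bang-Bang problem for stochastic matrices. *Z. Wahrsch. Verw. Gebiete* 26:191–195, 1973.

[9] S. Johansen and F. L. Ramsey. A Bang-Bang representation for $3\times3$ embeddable stochastic matrices. *Z. Wahrsch. Verw. Gebiete* 47, 1979.

[10] I. Kulp, C. Ochanine, L. Richard, L. Robert and S. Whitman. Decreasing paths of polygons. arXiv:2402.12643.

[11] P. A. Loeb. Conversion from nonstandard to standard measure spaces and applications in probability theory. *Trans. Amer. Math. Soc.* 211, 1975.

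[12] L. Robert. Bang–bang representation of $3\times3$ embeddable stochastic matrices. arXiv:2608.08242.

[13] I. M. Sonin. The decomposition-separation theorem for finite nonhomogeneous Markov chains and related problems. *IMS Collections* 4, 2008.

[14] A. Tarski. *A Decision Method for Elementary Algebra and Geometry*. University of California Press, 1951.

## Appendix

### Proof of Lemma 5

The map $(D,t)\mapsto D\prod_{i\ne h}(I+t_{ih}E_{ih})$, with $D$ diagonal, is a local diffeomorphism at $(I,0)$. Its inverse at a matrix $M$ satisfies $t_{ih}=M_{ih}+O(\|M-I\|^2)$. Hence there is $c_0>0$ such that
$$0<s\le c_0\ \text{ and }\ \|M-G_s\|\le c_0s\quad\Longrightarrow\quad M\in S_{n^2}.\tag{14}$$

Normalise the steps as in Lemma 1. This conjugates each $H_t$ by a diagonal matrix, after which the steps are stochastic and $\sum\|H_t-I\|\le c\theta$. For small $c$, all partial products, including the $H_t$, have norm at most $2$ and row sums close to $1$.

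Normalise again, this time including the $H_t$. Every factor now has row sums $1$, and each $\|H_t-I\|$ has grown by at most a constant factor. We ignore the positive diagonal factor that appears on the left.

Put $s_t=\|H_t-I\|/c_0$. By (14), $H_tG_{s_t}\in S_{n^2}$. For a matrix $M$ with row sums $1$, we have $MU=U$, and so
$$G_sM=M\bigl((1-s)I+sUM\bigr).$$
Let $P=H_0T_1\cdots T_mH_m$, and obtain $P'\in S_{m+pn^2}$ by replacing each $H_t$ with $H_tG_{s_t}$. Moving the factors $G_{s_t}$ to the right, starting with the last, gives $P'=PH$ with $\|H-I\|=O(c\theta/c_0)$. For small $c$, (14) gives $H^{-1}G_\theta\in S_{n^2}$. Thus $PG_\theta=P'H^{-1}G_\theta\in S_{m+(p+1)n^2}$. $\square$

### Proof of Lemma 6

It suffices to write the target as a product of matrices of non-negative determinant close to the $T_t$, interleaved with matrices close to $I$. Indeed, a matrix near an invertible step $T$ is $TH$ with $H$ near $I$. A singular stochastic step $T$ has corank one, and $T(s)=(1-s)T+sI$ has determinant $s$. The map $(H,s,H')\mapsto HT(s)H'$ is a submersion at $(I,0,I)$. Each nearby matrix of non-negative determinant therefore has this form with $s\ge0$, and with Lipschitz control of the parameters.

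A finite sequence of linear maps decomposes into a direct sum of interval representations [5]. In suitable bases, then, each map sends each basis vector to zero or to a basis vector, injectively on those that survive. At a singular step, exactly one interval ends and one begins. Give the new interval the index of the old one, and choose its sign so that all bases are positively oriented.

In these bases, every step is $I$ or some $I-E_{ii}$. Let $r$ be the rank of $W$. By stability, after reordering the indices, each of the $12n^2+1$ subruns has product $I_r\oplus0$. The case $r=n$ is immediate, so assume $r<n$.

Let $\Delta$ be diagonal with entries in $[0,s]$. Replacing zeros by suitable roots changes the product of a subrun into $I_r\oplus\Delta$, and perturbs each step by at most $s^{1/m}$.

A matrix of non-negative determinant near $I_r\oplus0$ equals $H(I_r\oplus M)H'$. Here $H$ and $H'$ are near $I$, and $M$ is its Schur complement, which is small and satisfies $\det M\ge0$. Write $M=O_1\Delta O_2$, with $O_1,O_2$ special orthogonal and $\Delta$ non-negative diagonal. Each $O_i$ is a product of at most $n^2$ rotations of coordinate planes by angles of size at most $\pi/2$. Each such rotation is a product of three matrices $I+aE_{ih}$ with $i\ne h$ and $|a|\le1$. Padding with identity matrices, we use exactly $6n^2$ such factors.

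Let $\Delta_1$ be diagonal, with $s$ at position $i$ and $s^2$ elsewhere, and let $\Delta_2=s^3\Delta_1^{-1}$. Then
$$s^3(I+aE_{ih})=\Delta_1(I+saE_{ih})\Delta_2.$$
So each factor, multiplied by $s^3$, is realised by two subruns and one insertion within $s$ of $I$. The remaining subrun realises $s^{-18n^2}\Delta$, provided that $\|\Delta\|\le s^{18n^2+1}$.

The changes of basis cost only constant factors. Taking $s=\eta^{2m}$, $b=2m(18n^2+2)$ and $\eta_0$ small enough proves the lemma. $\square$
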